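\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,latexsym}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\def\pf{{\medskip\noindent {\bf Proof. }}}
\def\qed{{\hfill $\Box$ \bigskip}}
\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\sL{{\cal L}}
\def\ee{{\bf e}}
\def\eps{\varepsilon}
\def\<{\langle}
\def\>{\rangle}

\begin{document}
\allowdisplaybreaks

\title{\Large\bf Dirichlet Heat Kernel Estimates for L\'evy Processes Whose Order Depends on the Direction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the boundary decay of survival probabilities and mean exit times for general L\'evy processes, with no assumption of symmetry, isotropy, scaling or absolute continuity. Under a Dini type condition relating the process to the boundary, the probability of surviving a short exponential time in an open set is asymptotic, uniformly in the starting point, to the same probability for the tangent half-space. From this we obtain sharp two-sided Dirichlet heat kernel estimates for sums of fractional Laplacians of different orders acting on subspaces, including operators with a degenerate Gaussian component. For such sums we also find the exact range of orders in which the half-space rate is correct in a ball.
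\end{abstract}

\bigskip
\noindent {\bf AMS 2020 Mathematics Subject Classification}: Primary 60J35, 60G51; Secondary 60J45, 47G20, 35K08

\bigskip\noindent
{\bf Keywords and phrases}: L\'evy process, anisotropic non-local operator, degenerate Gaussian component, Dirichlet heat kernel, survival probability, exit time, Wiener--Hopf factorization

\section{Introduction}

Let $X$ be a Markov process on $\R^d$ with generator $\sL$, and let $D$ be an open set. The transition density $p_D(t,x,y)$ of $X$ killed outside $D$ is the Dirichlet heat kernel of $\sL$. Its integral in $y$ is the survival probability. A further integration in $t$ gives the mean exit time, which solves $\sL u=-1$ in $D$ with zero exterior data. The rate at which these functions vanish at $\partial D$ is a basic question for both the process and the operator.

Write $\delta_D(x)$ for the distance from $x$ to $D^c$. In a $C^{1,1}$ open set the rate is $\delta_D$ for the Laplacian \cite{Zh} and $\delta_D^{\alpha/2}$ for the fractional Laplacian $\Delta^{\alpha/2}$ \cite{CKS1}. Bogdan, Grzywny and Ryznar \cite{BGR1,BGR2} showed that, for wide classes of isotropic L\'evy processes, it is given by the renewal function of a one-dimensional projection. Chen, Kim and Song \cite{CKS2} obtained two-sided heat kernel estimates for subordinate Brownian motions with a Gaussian component. There the Gaussian part restores the rate $\delta_D$.

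Several results go beyond isotropy. Boundary estimates are available for general symmetric stable operators \cite{RS,Gr}, for non-symmetric stable operators \cite{DRSV,Ju}, and for inhomogeneous kernels of a fixed order \cite{RW}. Chen, Hu and Zhao \cite{CHZ} estimated the Dirichlet heat kernel of the process whose coordinates are independent $\alpha$-stable processes. See \cite{KR} for recent work on harmonic functions in balls for a variable coefficient version. In all of these papers the operator has the same order in every direction.

That property fails for operators as simple as
\begin{equation}\label{e:ex}
-\sum_{i=1}^d(-\partial_i^2)^{\alpha_i/2}
\qquad\hbox{and}\qquad
\partial_1^2+\dots+\partial_k^2+\Delta^{\alpha/2},\quad 1\le k<d .
\end{equation}
Interior regularity for operators of mixed order has been studied in \cite{CK,FV}. To our knowledge, no sharp boundary estimate is known for \eqref{e:ex}, even in a disc. There are two obstacles. The decay exponent has to change as the normal turns. Also, on a curved boundary, fast tangential motion competes with slow normal motion.

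Our aim is to solve the boundary decay problem for L\'evy processes in a form that covers such operators. Let $X$ be a non-constant L\'evy process in $\R^d$, $d\ge2$, with generator
$$
\sL f(x)=\sum_{i,j}A_{ij}\partial_i\partial_jf(x)+\<b,\nabla f(x)\>
+\int\big(f(x+z)-f(x)-\<z,\nabla f(x)\>1_{\{|z|<1\}}\big)\nu(dz).
$$
The non-negative definite matrix $A$, the vector $b$ and the L\'evy measure $\nu$ are arbitrary. Let $\tau_D$ be the first exit time from $D$, and put $h(r)=1/\E_0\tau_{B(0,r)}$. The function $h$ is non-increasing. Pruitt's estimate \cite{Pr} (see also \cite{Sc}) states that, in every dimension,
\begin{equation}\label{e:pruitt}
h(r)\asymp \frac{{\rm tr}A}{r^2}+\int\Big(1\wedge\frac{|z|^2}{r^2}\Big)\nu(dz)
+\frac1r\Big|b+\int z\big(1_{\{|z|<r\}}-1_{\{|z|<1\}}\big)\nu(dz)\Big|
\end{equation}
and $h(r)\le c\,h(2r)$, with constants depending only on the dimension. Here $f\asymp g$ means that $f/g$ lies between two positive constants.

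Let $\ee_q$ be an exponential time of rate $q$, independent of $X$. For a unit vector $u$, set $Y^u_t=\<X_t-X_0,u\>$ and
$$
F^u_q(a)=\P\big(a+Y^u_s>0\ \hbox{ for all } s\le \ee_q\big),\qquad a>0 .
$$
This is the probability of surviving until $\ee_q$ in a half-space with inner normal $u$, starting at distance $a$ from its boundary.

Let $R_0>0$, and let $\omega$ be non-decreasing on $[0,R_0]$, positive except at $0$, with $\omega(r)=o(r)$ as $r\to0$. We say that a non-empty open set $D\ne\R^d$ has {\it characteristics $(R_0,\omega)$} if the following holds. For each $z\in\partial D$ there are orthonormal coordinates $y=(\tilde y,y_d)$ centered at $z$ and a function $\varphi_z$ such that
\begin{equation}\label{e:graph}
D\cap B(z,R_0)=\{y\in B(z,R_0): y_d>\varphi_z(\tilde y)\},\qquad |\varphi_z(\tilde y)|\le\omega(|\tilde y|).
\end{equation}
The unit vector $n_z$ of the $y_d$-axis is the inner normal. A uniformly $C^{1,\eta}$ open set, $0<\eta\le1$, has such characteristics with $\omega(r)=\Lambda r^{1+\eta}$. It may be unbounded or disconnected. For $x\in D$, choose any nearest point $z_x\in\partial D$ and put $n(x)=n_{z_x}$. Then $x=z_x+\delta_D(x)n(x)$.

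Our first theorem applies to every L\'evy process.

\begin{thm}\label{t:gen}
Suppose that $D$ has characteristics $(R_0,\omega)$ and that
\begin{equation}\label{e:dini}
\lim_{\eps\to0}\ \sup_{z\in\partial D}\int_0^\eps F^{n_z}_{h(r)}(\omega(r))\,\frac{dr}r=0 .
\end{equation}
\begin{description}
\item{\rm (i)} We have
$\displaystyle \lim_{q\to\infty}\ \sup_{x\in D}\bigg|\frac{\P_x(\tau_D>\ee_q)}{F_q^{n(x)}(\delta_D(x))}-1\bigg|=0$.
\item{\rm (ii)} For every $q_1>0$, $\P_x(\tau_D>\ee_q)\asymp F_q^{n(x)}(\delta_D(x))$ for $q\ge q_1$ and $x\in D$.
\end{description}
\end{thm}

The time $1/h(r)$ is the time needed to travel a distance $r$. So \eqref{e:dini} asks that, during this time, the normal component is unlikely to stay above the level $-\omega(r)$. For Brownian motion it reduces to the usual Dini condition $\int_0\omega(r)r^{-2}dr<\infty$ of Hopf's lemma.

When $X$ is symmetric, everything can be expressed through $A$ and $\nu$. Define
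\begin{equation}\label{e:Phi}
h_u(r)=\frac{\<Au,u\>}{r^2}+\int\Big(1\wedge\frac{\<z,u\>^2}{r^2}\Big)\nu(dz),
\qquad
\Phi_t(x)=1\wedge\frac1{\sqrt{t\,h_{n(x)}(\delta_D(x))}} .
\end{equation}

\begin{thm}\label{t:sym}
Suppose that $X$ is symmetric, that $D$ has characteristics $(R_0,\omega)$, and that
\begin{equation}\label{e:dinis}
\int_0^{R_0}\bigg(\frac{\sup_{|u|=1}h_u(r)}{\inf_{|u|=1}h_u(\omega(r))}\bigg)^{1/2}\frac{dr}r<\infty .
\end{equation}
Then \eqref{e:dini} holds and, for every $T>0$,
$$
\P_x(\tau_D>t)\asymp\Phi_t(x),\qquad (t,x)\in(0,T]\times D .
$$
\end{thm}

We now describe the class for which we estimate the heat kernel. Let $E_1,\dots,E_m$ be non-zero subspaces that span $\R^d$, with orthogonal projections $P_1,\dots,P_m$. Let $\alpha_j\in(0,2]$, and let $Z^j$ be independent L\'evy processes in $E_j$, started at $0$, with exponents $|P_j\xi|^{\alpha_j}$. Put
\begin{equation}\label{e:sum}
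X_t=X_0+Z^1_t+\dots+Z^m_t,\qquad\hbox{so that}\qquad \sL=-\sum_{j=1}^m(-\Delta_{E_j})^{\alpha_j/2}.
\end{equation}
Both operators in \eqref{e:ex} are of this form. Let $\alpha^*=\max_j\alpha_j$, and let $\alpha_*$ be the largest $a$ for which the subspaces $E_j$ with $\alpha_j\ge a$ span $\R^d$. These are the largest and the smallest order of $\sL$ over all directions. Here
\begin{equation}\label{e:hu}
h_u(r)\asymp\sum_{j=1}^m\Big(\frac{|P_ju|}r\Big)^{\alpha_j},
\qquad
\Phi_t(x)\asymp1\wedge\frac1{\sqrt t}\,\min_j\Big(\frac{\delta_D(x)}{|P_jn(x)|}\Big)^{\alpha_j/2}.
\end{equation}
The increment $X_t-X_0$ has a bounded, positive, continuous density $p(t,\cdot)$, the convolution of $m$ Gaussian or stable laws. We use the version of $p_D$ that is symmetric and satisfies the Chapman--Kolmogorov equation everywhere. The lower bound will be proved in two situations.
\begin{description}
\item{(a)} $m=2$, $\alpha_1=2$, $E_2=\R^d$ and $1<\alpha_2<2$. There is no further condition on $D$.
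\item{(b)} The $E_j$ are mutually orthogonal, and a translate of $D$ is convex and invariant under the orthogonal group of each $E_j$. Every ball qualifies.
\end{description}

\begin{thm}\label{t:hk}
Let $X$ be given by \eqref{e:sum}, let $D$ be a $C^{1,1}$ open set, and let $T>0$.
\begin{description}
\item{\rm (i)} If $\alpha^*<2\alpha_*$ and {\rm (a)} or {\rm (b)} holds, there is $c_1>0$ such that on $(0,T]\times D\times D$,
$$
p_D(t,x,y)\ge c_1\,\Phi_t(x)\,\Phi_t(y)\,p\big(t/(6m),x-y\big).
$$
\item{\rm (ii)} If $\alpha^*<2\alpha_*$, there is $c_2>0$ such that on $(0,T]\times D\times D$,
$$
p_D(t,x,y)\le c_2\,\Phi_t(x)\,\Phi_t(y)\,p(6t,x-y).
$$
\item{\rm (iii)} Suppose that the assumptions of {\rm (i)} hold and that $D$ is bounded. Let $\lambda_1$ be the smallest Dirichlet eigenvalue of $-\sL$ in $D$. Then on $[T,\infty)\times D\times D$,
$$
p_D(t,x,y)\asymp e^{-\lambda_1t}\,\Phi_1(x)\,\Phi_1(y).
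$$
\item{\rm (iv)} If $\alpha^*\ge2\alpha_*$ and $D$ is a ball, then $\P_x(\tau_D>1)/\Phi_1(x)\to0$ as $x\to\partial D$ along some radius. In particular, the bound in {\rm (i)} fails.
\end{description}
\end{thm}

The changes of time in (i) and (ii) only affect the constants in Gaussian exponents. If all $\alpha_j<2$, the two bounds read $p_D(t,x,y)\asymp\Phi_t(x)\Phi_t(y)p(t,x-y)$. Some restriction such as (a) or (b) is needed in (i). Already for independent coordinates with equal indices, this lower bound fails in some smooth domains \cite{CHZ}. We do not determine the true decay rate when $\alpha^*\ge2\alpha_*$.

Theorem \ref{t:gen} also gives the boundary behavior of the mean exit time. Write $s^-=\max\{-s,0\}$.

\begin{cor}\label{c:exit}
Let $X$ be a non-constant L\'evy process and let $D$ be bounded.
\begin{description}
\item{\rm (i)} If \eqref{e:dini} holds, then for $x\in D$,
$$
\E_x\tau_D\asymp F_1^{n(x)}(\delta_D(x))\asymp
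\exp\Big(-\int_0^\infty\E\Big[1-e^{-(Y^{n(x)}_t)^-/\delta_D(x)}\Big]\frac{e^{-t}}t\,dt\Big).
$$
\item{\rm (ii)} If $X$ is symmetric and \eqref{e:dinis} holds, then $\E_x\tau_D\asymp h_{n(x)}(\delta_D(x))^{-1/2}$.
\item{\rm (iii)} Suppose that $D$ is $C^{1,\eta}$ and that there are $c>0$ and $0<\beta<(1+\eta)\alpha$ such that
$$
h(r)\le c^{-1}r^{-\beta},\qquad \P\big(Y^u_t\le-ct^{1/\alpha}\big)\ge c
$$
for all $r,t\in(0,1]$ and all unit vectors $u$. Then \eqref{e:dini} holds.
\end{description}
\end{cor}

For example, let $D$ be the unit ball, $|x|\ge1/2$ and $\delta=1-|x|$. For the two operators in \eqref{e:ex} we get
$$
\E_x\tau_D\asymp\min_i\Big(\frac{\delta}{|x_i|}\Big)^{\alpha_i/2}
\qquad\hbox{and}\qquad
\E_x\tau_D\asymp\frac{\delta}{|(x_1,\dots,x_k)|}\wedge\delta^{\alpha/2},
$$
provided that $\max_i\alpha_i<2\min_i\alpha_i$ and $\alpha>1$, respectively.

Our starting point is the method of \cite{CKS2}. There the path is stopped when it leaves a small neighborhood of a boundary point. Long jumps out of that neighborhood are bounded by the mean time spent in it times their intensity, and the resulting estimate is fed back into the same decomposition. The short exits are controlled in \cite{CKS2} by a boundary Harnack principle. No such principle is available here, and even the interior Harnack inequality can fail \cite{BC}. We therefore apply the decomposition at all dyadic scales at once and compare $D$ with its tangent half-space. This gives a closed inequality for the function $q\mapsto\P_x(\tau_D>\ee_q)$, which we solve using the Wiener--Hopf factorization. The use of one-dimensional fluctuation theory in the normal direction goes back to \cite{KSV,BGR2}, where it serves to construct barriers. No barrier is used below.

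We denote by $c,c_1,c_2,\dots$ positive constants that may change from line to line. They may depend on $X$, $D$ and $T$, but not on $t$, $q$ or the space variables. Further dependence is indicated when it matters. We write $\sigma_r=\inf\{t:|X_t-X_0|\ge r\}$.

\section{Survival probability estimate}

This section contains the proofs of Theorems \ref{t:gen} and \ref{t:sym}. We first collect three facts about a real L\'evy process $Y$ with $Y_0=0$. Put $I_q=-\inf_{s\le\ee_q}Y_s$ and $F_q(a)=\P(a+Y_s>0\hbox{ for all }s\le\ee_q)$, with $F_q(a)=0$ for $a\le0$ and $F_q(\infty)=1$. By quasi-left continuity, $F_q(a)=\P(I_q<a)$.

The first two facts form the Wiener--Hopf factorization \cite[Section 45]{Sa}. The variables $I_q$ and $Y_{\ee_q}+I_q$ are independent, and
\begin{equation}\label{e:wh}
\E e^{-\lambda I_q}=\exp\Big(-\int_0^\infty\E\big[1-e^{-\lambda Y_t^-}\big]\frac{e^{-qt}}t\,dt\Big),\qquad\lambda>0 .
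\end{equation}
The third is from \cite{KMR} and \cite[Section 2]{BGR2}. If $X$ is symmetric and $h_u$ is unbounded, then, with absolute constants,
\begin{equation}\label{e:half}
\P\big(a+Y^u_s>0\hbox{ for all }s\le t\big)\asymp1\wedge\big(t\,h_u(a)\big)^{-1/2},\qquad a,t>0 .
\end{equation}

\begin{lemma}\label{l:F}
For $a>0$, $F_q(a)$ is positive and non-decreasing in $a$ and in $q$. Moreover, for $a,b>0$ and $q\le q'$,
\begin{align}
F_q(a+b)&\le F_q(a)+F_q(b),\label{e:F1}\\
F_{q'}(a)&\le (q'/q)\,F_q(a),\label{e:F2}\\
F_{q'}(a)F_q(b)&\le2F_q(a)F_{q'}(b)\qquad\hbox{if }F_{q'}(b)\le1/2 .\label{e:F3}
\end{align}
\end{lemma}

\pf
The first assertion is clear. At the first time when $a+Y\le0$ we have $a+b+Y\le b$. The strong Markov property at this time and the lack of memory of $\ee_q$ give \eqref{e:F1}.

Let $q<q'$, and realize $\ee_{q'}$ as the minimum of independent times $\ee_q$ and $\ee_{q'-q}$. The minimum equals $\ee_q$ with probability $q/q'$, independently of its value. Hence
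$$
F_q(a)=\frac q{q'}F_{q'}(a)+\Big(1-\frac q{q'}\Big)\E\big[F_q(a+Y_{\ee_{q'}});\,I_{q'}<a\big].
$$
Put $J=Y_{\ee_{q'}}+I_{q'}\ge0$. On $\{I_{q'}<a\}$ we have $J<a+Y_{\ee_{q'}}\le J+a$. So, by \eqref{e:F1}, the integrand lies between $F_q(J)$ and $F_q(J)+F_q(a)$. Since $J$ and $I_{q'}$ are independent,
$$
\theta F_{q'}(a)\le F_q(a)\le\theta F_{q'}(a)+F_{q'}(a)F_q(a),
\qquad \theta:=\frac q{q'}+\Big(1-\frac q{q'}\Big)\E F_q(J).
$$
The number $\theta$ does not depend on $a$, and $\theta\ge q/q'$. This gives \eqref{e:F2}. If $F_{q'}(b)\le1/2$, the right inequality at $b$ gives $F_q(b)\le2\theta F_{q'}(b)$. Multiplying by $F_{q'}(a)$ and using the left inequality, we get \eqref{e:F3}.
\qed

The next lemma holds in every dimension. Part (i) is a standard consequence of Dynkin's formula.

\begin{lemma}\label{l:exit}
There is a constant $c$, depending only on the dimension, with the following properties.
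\begin{description}
\item{\rm (i)} If $X$ is a L\'evy process with respect to a filtration and $\zeta$ is a stopping time of that filtration, then $\P(\sigma_r\le\zeta)\le c\,h(r)\,\E[\sigma_r\wedge\zeta]$.
\item{\rm (ii)} For every open set $D$, $x\in D$ and $q,r>0$,
$$
\P_x(\sigma_r\le\tau_D\wedge\ee_q)\le c\,\frac{h(r)}{q+h(r)}\,\P_x\big(\tau_D>\ee_{q+h(r)}\big).
$$
\end{description}
\end{lemma}

\pf
(i) Fix a smooth $g\ge0$ with $g(0)=0$ and $g=1$ outside $B(0,1)$. Let $x$ be the starting point and $f(y)=g((y-x)/r)$. Truncating the jumps in $\sL$ at $r$ and using \eqref{e:pruitt}, we get $|\sL f|\le c\,h(r)$. Since $f(X_{\sigma_r\wedge\zeta})\ge1_{\{\sigma_r\le\zeta\}}$, Dynkin's formula proves (i).

(ii) Put $\zeta=\sigma_r\wedge\tau_D\wedge\ee_q$ and $\mu=h(r)$, and let $\ee_\mu$ be independent of everything else. From any point of $B(x,r)$, the mean exit time from that ball is at most $1/h(2r)\le c/\mu$. Also $\P_x(\zeta>\ee_\mu)=\mu\E_x[\zeta\wedge\ee_\mu]$. By the Markov property at $\ee_\mu$,
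$$
\E_x\zeta\le\E_x[\zeta\wedge\ee_\mu]+\frac c\mu\,\P_x(\zeta>\ee_\mu)
\le(1+c)\,\E_x[\tau_D\wedge\ee_{q+\mu}]=\frac{1+c}{q+\mu}\,\P_x(\tau_D>\ee_{q+\mu}).
$$
Now apply (i).
\qed

Let $D$ have characteristics $(R_0,\omega)$. Put $R=R_0/2$ and, for $j\ge0$,
$$
\rho_j=2^{-j}R,\qquad h_j=h(\rho_j),\qquad\omega_j=\omega(\rho_j),\qquad\omega_{-1}=\infty .
$$
The following comparison is our multiscale version of \cite[Lemma 3.1]{CKS2}.

\begin{lemma}\label{l:comp}
Let $x\in D$ with $\delta:=\delta_D(x)<R$, and write $F_q=F^{n(x)}_q$. Then for all $q>0$,
$$
\big|\P_x(\tau_D>\ee_q)-F_q(\delta)\big|\le\sum_{j\ge0}\P_x\big(\sigma_{\rho_j}\le\tau_D\wedge\ee_q\big)\,F_q(\omega_{j-1}).
$$
\end{lemma}

\pf
Let $\ell(y)=\<y-z_x,n(x)\>$ and $H=\{\ell>0\}$, so that $F_q(\delta)=\P_x(\tau_H>\ee_q)$. By \eqref{e:graph}, for $j\ge0$,
\begin{equation}\label{e:flat}
\ell>-\omega_j\ \hbox{ on }B(x,\rho_j)\cap D,\qquad\ell\le\omega_j\ \hbox{ on }B(x,\rho_j)\setminus D .
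\end{equation}
It suffices to bound the probability of each of the following two events by the sum in the statement.

\medskip\noindent
{\it Case 1}: $\tau_D\le\ee_q<\tau_H$. Let $j\ge0$ be the smallest index with $|X_{\tau_D}-x|\ge\rho_j$. Then $\sigma_{\rho_j}\le\tau_D\le\ee_q$, and $\ell(X_{\tau_D})\le\omega_{j-1}$ by \eqref{e:flat}. By the strong Markov property at $\tau_D$, the conditional probability of then remaining in $H$ until $\ee_q$ is at most $F_q(\omega_{j-1})$. Sum over $j$.

\medskip\noindent
{\it Case 2}: $\tau_H\le\ee_q<\tau_D$. Fix $J$ with $\rho_J\le\delta$. For $0\le j<J$, let $T_j$ be the first time when $\ell(X)\le-\omega_j$. Set $T_J=\tau_H$ and $T_{-1}=\infty$. These times are non-increasing in $j$, so $T_j\le\ee_q<T_{j-1}$ for some $j\in\{0,\dots,J\}$.

Since $T_j<\tau_D$, we have $X_{T_j}\in D$. It follows that $X_{T_j}\notin B(x,\rho_j)$: for $j<J$ this is \eqref{e:flat}, and for $j=J$ it holds because $B(x,\delta)\subset H$. Thus $\sigma_{\rho_j}\le T_j\le\tau_D\wedge\ee_q$. As $\ell(X_{T_j})\le0$, the strong Markov property at $T_j$ bounds the conditional probability of $\{\ee_q<T_{j-1}\}$ by $F_q(\omega_{j-1})$. Sum over $j$.
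\qed

\noindent{\bf Proof of Theorem \ref{t:gen}:}
(i) Fix $x\in D$, and write $\delta=\delta_D(x)$, $F_q=F_q^{n(x)}$ and $\pi(q)=\P_x(\tau_D>\ee_q)$. If $\delta\ge R$, then both $\pi(q)$ and $F_q(\delta)$ are at least $\P(\sigma_R>\ee_q)$, which tends to $1$. So assume that $\delta<R$.

Put $d_j=F_{h_j}(\omega_{j-1})$. For $j\ge2$ and $r\in[\rho_{j-1},\rho_{j-2}]$ we have $h(r)\le h_j\le c\,h(r)$. Hence $d_j\le cF_{h(r)}(\omega(r))$ by \eqref{e:F2}. Given $\eps\in(0,1/2)$, condition \eqref{e:dini} therefore provides $J\ge2$, independent of $x$, with $\sum_{j\ge J}d_j\le\eps$. Set
$$
q_0=Jh_J/\eps,\qquad K=\sup_{q\ge q_0}\frac{\pi(q)}{F_q(\delta)}\le\frac1{F_{q_0}(\delta)}<\infty .
$$
By Lemmas \ref{l:exit}(ii) and \ref{l:comp}, for $q\ge q_0$,
\begin{equation}\label{e:volt}
|\pi(q)-F_q(\delta)|\le c_1K\sum_{j\ge0}a_j,\qquad a_j:=\frac{h_j}{q+h_j}\,F_{q+h_j}(\delta)\,F_q(\omega_{j-1}),
\end{equation}
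where $c_1$ depends only on $d$. Using \eqref{e:F2} in two ways, we have
$$
a_j\le\frac{h_j}q\,F_q(\delta)F_q(\omega_{j-1})\qquad\hbox{and}\qquad a_j\le F_{h_j}(\delta)F_q(\omega_{j-1}).
$$
The first bound gives $\sum_{j<J}a_j\le\eps F_q(\delta)$. If $j\ge J$ and $h_j\le q$, the first bound and \eqref{e:F2} give $a_j\le F_q(\delta)d_j$. If $j\ge J$ and $h_j>q$, the second bound and \eqref{e:F3} give $a_j\le2F_q(\delta)d_j$. Altogether $\sum_ja_j\le3\eps F_q(\delta)$, and \eqref{e:volt} becomes
$$
\Big|\frac{\pi(q)}{F_q(\delta)}-1\Big|\le3c_1\eps K,\qquad q\ge q_0 .
$$
Thus $K\le1+3c_1\eps K$. For $\eps\le1/(6c_1)$ we get $K\le2$, so the left side above is at most $6c_1\eps$. Since $q_0$ does not depend on $x$, (i) follows.

(ii) By (i), the claim holds for $q$ at least some $q_0$. We have $\pi(q)=q\E_x[\tau_D\wedge\ee_q]$, so $\pi(q)\le\pi(q_0)\le(q_0/q)\pi(q)$ for $q\le q_0$. Together with \eqref{e:F2}, this covers $q\in[q_1,q_0]$.
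\qed

Every symmetric L\'evy process satisfies
\begin{equation}\label{e:small}
\P(\sigma_r>T)>0\qquad\hbox{for all }r,T>0 .
\end{equation}
Indeed, split it into three independent parts: the Gaussian part, the jumps of size at most $\eps$, and the remaining jumps. The first stays in $B(0,r/2)$ up to time $T$ with positive probability. So does the second if $\eps$ is small, by Doob's inequality. The third vanishes on $[0,T]$ with positive probability.

\medskip
\noindent{\bf Proof of Theorem \ref{t:sym}:}
By \eqref{e:dinis} and monotonicity, $\inf_uh_u(r)\to\infty$ as $r\to0$. So \eqref{e:half} applies, and integration in $t$ gives $F^u_q(a)\asymp1\wedge(q/h_u(a))^{1/2}$. By \eqref{e:pruitt} and symmetry, $h\asymp\sup_uh_u$. Hence \eqref{e:dinis} implies \eqref{e:dini}. Theorem \ref{t:gen} now yields $c_1\ge1$ and $q_0>0$ such that
$$
c_1^{-1}\Phi_{1/q}(x)\le\P_x(\tau_D>\ee_q)\le c_1\Phi_{1/q}(x),\qquad q\ge q_0,\ x\in D .
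$$
We will use repeatedly that $\Phi_t\le\Phi_s\le\sqrt{t/s}\,\Phi_t$ for $s\le t$.

For $t\le1/q_0$ we have $\P_x(\tau_D>t)\le2\P_x(\tau_D>\ee_{1/t})\le2c_1\Phi_t(x)$. By monotonicity, the upper bound extends to $t\le T$.

For the lower bound, let $M=64c_1^4$ and $t\le t_0:=1/(Mq_0)$. Then
\begin{align*}
\frac{\Phi_t(x)}{c_1\sqrt M}\le\P_x(\tau_D>\ee_{1/(Mt)})
&\le\frac1{Mt}\int_0^t\P_x(\tau_D>s)\,ds+\P_x(\tau_D>t)\\
&\le\frac{4c_1}M\Phi_t(x)+\P_x(\tau_D>t).
\end{align*}
So $\P_x(\tau_D>t)\ge\Phi_t(x)/(16c_1^3)$ for $t\le t_0$. To reach $T$, put $s=t_0/2$. For $\kappa>0$,
$$
\P_x(\tau_D>t_0)\le\P_x\big(\tau_D>s,\ \delta_D(X_s)\ge\kappa\big)+\P_x(\tau_D>s)\sup_{y\in D,\ \delta_D(y)<\kappa}\P_y(\tau_D>s).
$$
By the upper bound, the supremum tends to $0$ with $\kappa$. So for a fixed small $\kappa$, the first term on the right is at least $c\,\Phi_{t_0}(x)$. The Markov property gives $\P_x(\tau_D>T)\ge c\,\Phi_{t_0}(x)\P(\sigma_\kappa>T)$, and \eqref{e:small} finishes the proof.
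\qed

\section{Lower bound estimate}

Here we prove Theorem \ref{t:hk}(i). In this section and the next, $X$ is given by \eqref{e:sum} and $D$ is $C^{1,1}$, with $\omega(r)=\Lambda r^2$. Except in the proof of Theorem \ref{t:hk}(iv), we assume that $\alpha^*<2\alpha_*$.

By \eqref{e:hu}, $cr^{-\alpha_*}\le h_u(r)\le c^{-1}r^{-\alpha^*}$ for $r\le1$ and all $u$. So \eqref{e:dinis} holds, and Theorem \ref{t:sym} gives
\begin{equation}\label{e:S}
\P_x(\tau_D>t)\asymp t^{-1}\E_x[\tau_D\wedge t]\asymp\Phi_t(x),\qquad t\le2T,\ x\in D .
\end{equation}
Let $\alpha_0=\min_j\alpha_j$ and $d_j=\dim E_j$. The role of a ball at time $t$ is played by the open, convex, symmetric set
$$
Q_t=\{v_1+\dots+v_m:\ v_j\in E_j,\ |v_j|<t^{1/\alpha_j}\}.
$$
For a unit vector $u$ and $t\le T$,
\begin{equation}\label{e:ru}
r_u(t):=\sup_{v\in Q_t}\<v,u\>=\sum_j|P_ju|\,t^{1/\alpha_j}\ge c\,t^{1/\alpha_*},\qquad Q_t\subset B(0,c^{-1}t^{1/\alpha^*}).
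\end{equation}
For $\kappa>0$ put $D(t,\kappa)=\{z:z+\kappa Q_t\subset D\}$.

Let $\mu^j_t$ be the law of $Z^j_t$. Its density on $E_j$ is $(4\pi t)^{-d_j/2}e^{-|v|^2/4t}$ if $\alpha_j=2$. If $\alpha_j<2$, it is comparable to $t(t^{1/\alpha_j}+|v|)^{-d_j-\alpha_j}$ \cite{BG}, and the L\'evy measure is $\nu_j(dv)=c|v|^{-d_j-\alpha_j}dv$. In both cases, for each $K\ge1$ there is $c=c(K)$ with
\begin{equation}\label{e:mu}
\mu^j_s\le c\,\mu^j_t\quad(t/K\le s\le t),\qquad
\mu^j_t(\cdot-v)\le c\,\mu^j_{2t}\quad(v\in E_j,\ |v|\le Kt^{1/\alpha_j}).
\end{equation}
Convolving over $j$, we obtain
\begin{equation}\label{e:p}
p(s,y)\le c\,p(t,y)\quad(t/K\le s\le t),\qquad p(t,y+v)\le c\,p(2t,y)\quad(v\in KQ_t).
\end{equation}

Let $\varsigma_K$ be the first time $s$ at which $|Z^j_s|\ge Kt^{1/\alpha_j}$ for some $j$. Before this time, $X$ stays in $X_0+KQ_t$. Applying Lemma \ref{l:exit}(i) to each $Z^j$ and using \eqref{e:S}, we get
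\begin{equation}\label{e:out}
\P_x(\varsigma_K\le\tau_D\wedge t)\le c\,K^{-\alpha_0}\Phi_t(x),\qquad K\ge1,\ t\le T,
\end{equation}
with $c$ independent of $K$.

We first show that a fixed fraction of the surviving paths end near their starting point and well inside $D$.

\begin{lemma}\label{l:deep}
There are $\kappa\in(0,1)$, $K\ge1$ and $c>0$ such that for $t\le T$ and $x\in D$,
$$
\P_x\big(\tau_D>t,\ X_t\in D(t,\kappa)\cap(x+KQ_t)\big)\ge c\,\Phi_t(x).
$$
\end{lemma}

\pf
Let $y\in D\setminus D(t,\kappa)$ and $n=n(y)$. Then $y+v\notin D$ for some $v\in\kappa Q_t$. If $\kappa$ is small, then $\delta_D(y)\le|v|<R$, and \eqref{e:graph} gives $\delta_D(y)+\<v,n\>\le\Lambda|v|^2$. Since $2/\alpha^*>1/\alpha_*$, it follows from \eqref{e:ru} that
$$
\delta_D(y)\le\kappa r_n(t)+c\kappa t^{2/\alpha^*}\le c\kappa\max_j|P_jn|\,t^{1/\alpha_j}.
$$
By \eqref{e:hu} and \eqref{e:S}, $\P_y(\tau_D>t)\le c\kappa^{\alpha_0/2}$, with $c$ independent of $\kappa$. By the Markov property at time $t$, the probability in the statement is at least
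$$
\P_x(\tau_D>2t)-c\kappa^{\alpha_0/2}\,\P_x(\tau_D>t)-\P_x(\varsigma_K\le\tau_D\wedge t).
$$
Now use \eqref{e:S} and \eqref{e:out}, with $\kappa$ small and $K$ large.
\qed

Next we let the components move one at a time. This extends the lower bounds in \cite[Lemmas 2.1 and 2.4]{CKS2}, which suppress the jumps or force a single one. For $v\in E_j$, let $\Gamma_j(v)$ be the segment $[0,v]$ if $\alpha_j=2$, and the pair $\{0,v\}$ if $\alpha_j<2$.

\begin{lemma}\label{l:bridge}
Let $\eps\in(0,1)$ and $1\le i,j\le m$. Let $G_{j,i}$ be the event that $Z^j_s$ is at distance less than $\eps t^{1/\alpha_j}$ from $0$ for $s\le(i-1)t/m$, from $\Gamma_j(Z^j_t)$ for $(i-1)t/m\le s\le it/m$, and from $Z^j_t$ for $it/m\le s\le t$. Then
$$
\P(G_{j,i},\ Z^j_t\in dv)\ge c(\eps)\,\mu^j_{t/m}(dv),\qquad t>0 .
$$
\end{lemma}

\pf
{\it Case 1}: $\alpha_j=2$. Given $Z^j_t=v$, we have $Z^j_s=sv/t+\beta_s$, where $\beta$ is a Brownian bridge. Let $f$ equal $0$ before the $i$-th time interval, be linear on it, and equal $v$ after it. Then $\int_0^t|f'(s)-v/t|^2ds=(m-1)|v|^2/t$. By the Cameron--Martin formula and the symmetry of $\beta$, the conditional probability of $\{\sup_{s\le t}|Z^j_s-f(s)|<\eps\sqrt t\}$ is at least
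$$
e^{-(m-1)|v|^2/4t}\ \P\big(\sup_{s\le t}|\beta_s|<\eps\sqrt t\big).
$$
The last probability is a positive constant. Multiplying by the density of $Z^j_t$ gives the claim.

\medskip\noindent
{\it Case 2}: $\alpha:=\alpha_j<2$. Let $a=\eps t^{1/\alpha}/6$, and write $Z^j=Z'+Z''$, where $Z''$ is the sum of the jumps larger than $a$. Consider the event that
\begin{itemize}
\item $\sup_{s\le t}|Z'_s|<a$;
\item $Z''$ jumps exactly twice in $[0,t]$, both times inside the $i$-th interval;
\item the first of these jumps has size less than $4a$.
\end{itemize}
It is contained in $G_{j,i}$. By scaling and \eqref{e:small}, $\P(\sup_{s\le t}|Z'_s|<a)$ and $t\nu_j(|v|>a)$ are positive constants. So on this event $Z^j_t$ has a density at $v$ of at least
$$
c\,t^2\inf_{|z|<a}\int_{\{a<|w|<4a,\ |v-z-w|>a\}}|w|^{-d_j-\alpha}\,|v-z-w|^{-d_j-\alpha}\,dw .
$$
The set of integration has measure at least $ca^{d_j}$. Hence the density is at least $ct^2a^{-\alpha}(|v|+5a)^{-d_j-\alpha}$, which is comparable to the density of $\mu^j_{t/m}$.
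\qed

Given $z$, $t$ and $\eps$, call $(v_1,\dots,v_m)\in E_1\times\dots\times E_m$ {\it admissible} if, for some permutation $(j_1,\dots,j_m)$ of the indices, the {\it route}
$$
\bigcup_{i=1}^m\big(z+v_{j_1}+\dots+v_{j_{i-1}}+\Gamma_{j_i}(v_{j_i})\big)
$$
is contained in $D(t,\eps)$. On $\bigcap_iG_{j_i,i}$, the process started at $z$ stays, up to time $t$, in the sum of $\eps Q_t$ and the route of $(Z^1_t,\dots,Z^m_t)$. Using independence and Lemma \ref{l:bridge}, and summing over permutations, we get
\begin{equation}\label{e:route}
\P_z(\tau_D>t,\ X_t\in dw)\ge c(\eps)\,\P\Big(z+\sum_jZ^j_{t/m}\in dw,\ (Z^j_{t/m})_j\hbox{ is admissible}\Big).
\end{equation}

\begin{prop}\label{p:int}
Suppose that {\rm (a)} or {\rm (b)} holds, and let $\kappa\in(0,1)$. There is $c>0$ such that for $t\le T$, $z\in D(t,\kappa)$ and almost every $w\in D(t,\kappa)$,
$$
p_D(t,z,w)\ge c\,p(t/m,w-z).
$$
\end{prop}

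\pf
{\it Case 1}: (b) holds. After a translation, $D(t,\kappa)$ is convex and invariant under the orthogonal group of each $E_j$. So, along with a point $y$, it contains every $y'$ with $|P_jy'|\le|P_jy|$ for all $j$. Let $v_j=P_j(w-z)$. Move first the components with $|P_jw|\le|P_jz|$, and then the others. (The condition used in \cite{CHZ} is also phrased through an ordering of the coordinates.) Points $y'$ on the first part of the route satisfy $|P_jy'|\le|P_jz|$ for all $j$. Points on the second part satisfy $|P_jy'|\le|P_jw|$ for all $j$. Thus $(v_j)$ is admissible with $\eps=\kappa$, and \eqref{e:route} gives the claim.

\medskip\noindent
{\it Case 2}: (a) holds. Put $\alpha=\alpha_2$, $y=w-z$ and $\eps=\kappa/2$. Let $g$ and $f$ be the densities of $\mu^1_{t/2}$ and $\mu^2_{t/2}$, so that
$$
p(t/2,y)=\int_{E_1}g(v)f(y-v)\,dv .
$$
Call $v$ good if $(v,y-v)$ is admissible. By \eqref{e:route}, it is enough to show that good $v$ contribute a fixed fraction of this integral.

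Fix $\gamma\in(1/(2\alpha),1/2)$, which is possible since $\alpha>1$, and put $\varrho=t^\gamma$. Let $I_0$, $I_1$ and $I_2$ be the integrals over $\{|v|<\eps\sqrt t\}$, $\{|v|\le\varrho\}$ and $\{|v|>\varrho\}$. Every $v$ with $|v|<\eps\sqrt t$ is good, as one sees by moving the Brownian component first. The stable density satisfies
\begin{equation}\label{e:f}
c^{-1}\big(1+|v|t^{-1/\alpha}\big)^{-d-\alpha}\le\frac{f(y-v)}{f(y)}\le c\big(1+|v|t^{-1/\alpha}\big)^{d+\alpha}.
\end{equation}
Restricting $I_0$ to $|v|\le ct^{1/\alpha}$ with $c$ small, we find $I_0\ge ct^df(y)$. Since $\gamma<1/2$, the Gaussian tail of $g$ and \eqref{e:f} give $I_2\le ct^df(y)\le cI_0$. It remains to treat $I_1$.

Choose $t_1>0$ so small that for $t<t_1$,
$$
Q_t\subset B(0,\varrho),\qquad 8\varrho\le R_0,\qquad128\Lambda\varrho^2<\eps t^{1/\alpha}.
$$
If $t\ge t_1$, then $I_1\le cf(y)\le cI_0$ by \eqref{e:f}. If $t<t_1$ and $|y|>2\varrho$, then $f(y-v)\asymp f(y)$ for $|v|\le\varrho$, and again $I_1\le cf(y)\le cI_0$.

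Finally, let $t<t_1$ and $|y|\le2\varrho$. We show that every $v\in E_1$ with $|v|\le\varrho$ is good. Both possible routes, enlarged by $\kappa Q_t$, lie in $B(z,4\varrho)$. If this ball does not meet $\partial D$, there is nothing to prove. Otherwise take $o\in\partial D\cap B(z,4\varrho)$, and put $n=n_o$ and $\ell(\cdot)=\<\cdot-o,n\>$. Inside $B(z,4\varrho)$, by \eqref{e:graph},
$$
\{\ell>64\Lambda\varrho^2\}\subset D\subset\{\ell>-64\Lambda\varrho^2\}.
$$
As $z,w\in D(t,\kappa)$, we get $\ell(z)\wedge\ell(w)\ge\kappa r_n(t)-64\Lambda\varrho^2$. Move the Brownian component first if $\<v,n\>\ge0$, and last otherwise. Then $\ell\ge\ell(z)\wedge\ell(w)$ on the route. On the route enlarged by $\eps Q_t$ we therefore have
$$
\ell\ge\eps r_n(t)-64\Lambda\varrho^2\ge\eps t^{1/\alpha}-64\Lambda\varrho^2>64\Lambda\varrho^2 .
$$
So $v$ is good.
\qed

\noindent{\bf Proof of Theorem \ref{t:hk}(i):}
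Let $s=t/3$, and take $\kappa$ and $K$ from Lemma \ref{l:deep}. Put $U_x=D(s,\kappa)\cap(x+KQ_s)$. For $z\in U_x$ and $w\in U_y$, \eqref{e:p} gives $p(s/(2m),x-y)\le c\,p(s/m,w-z)$. By Proposition \ref{p:int} and Lemma \ref{l:deep},
\begin{align*}
p_D(t,x,y)&\ge\int_{U_x}\int_{U_y}p_D(s,x,z)\,p_D(s,z,w)\,p_D(s,y,w)\,dw\,dz\\
&\ge c\,\Phi_s(x)\,\Phi_s(y)\,p\big(s/(2m),x-y\big).
\end{align*}
Since $\Phi_s\ge\Phi_t$, the proof is complete.
\qed

\section{Upper bound estimate}

In this section we finish the proof of Theorem \ref{t:hk}. As in \cite[Section 3]{CKS2}, one lemma produces a single boundary factor, and we apply it twice. The estimate \eqref{e:out} takes the place of the boundary Harnack principle.

\begin{lemma}\label{l:up}
For each $\lambda\ge1$ there is $c>0$ such that for $t\le T$, $x\in D$ and $w\in\R^d$,
$$
\int_Dp_D(t,x,z)\,p(\lambda t,z-w)\,dz\le c\,\Phi_t(x)\,p\big((2\lambda+4)t,x-w\big).
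$$
\end{lemma}

\pf
Put $W_s(z)=p(\lambda t+s,z-w)=\E_zW_0(X_s)$ and $M=p((2\lambda+4)t,x-w)$. Let $0\le s\le t$. By \eqref{e:mu}, both $W_s$ and $\mu^j_t*W_s$ are at most $c\,p((\lambda+2)t,\cdot-w)$. For $\alpha_j<2$, the restriction of $t\nu_j$ to $\{|v|>t^{1/\alpha_j}\}$ is at most $c\mu^j_t$. So by \eqref{e:p}, for $z\in x+3Q_t$,
\begin{equation}\label{e:W}
W_s(z)\le cM,\qquad\int_{\{|v|>t^{1/\alpha_j}\}}W_s(z+v)\,\nu_j(dv)\le\frac{cM}t .
\end{equation}
Write $\varsigma=\varsigma_1$. We split $\E_x[W_0(X_t);\tau_D>t]$ into three parts.

On $\{\varsigma>t\}$ we have $X_t\in x+Q_t$. This part is at most $cM\,\P_x(\tau_D>t)$.

On $\{\varsigma\le t,\ X_\varsigma\in x+3Q_t\}$, apply the strong Markov property at $\varsigma$. By \eqref{e:W}, this part is at most $cM\,\P_x(\varsigma\le\tau_D\wedge t)$.

On $\{\varsigma\le t,\ X_\varsigma\notin x+3Q_t\}$, some $Z^j$ jumps at time $\varsigma$ by more than $t^{1/\alpha_j}$, and almost surely no other component jumps then. By the strong Markov property, the L\'evy system formula and \eqref{e:W}, this part is at most
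$$
\sum_{j:\,\alpha_j<2}\E_x\int_0^{\varsigma\wedge\tau_D\wedge t}\int_{\{|v|>t^{1/\alpha_j}\}}W_{t-s}(X_s+v)\,\nu_j(dv)\,ds\le\frac{cM}t\,\E_x[\tau_D\wedge t].
$$
By \eqref{e:S} and \eqref{e:out}, each of the three parts is at most $cM\Phi_t(x)$.
\qed

\noindent{\bf Proof of Theorem \ref{t:hk}(ii)--(iv):}
(ii) Let $s=t/3$. Applying Lemma \ref{l:up} with $\lambda=1$ and then with $\lambda=6$, we get
\begin{align*}
p_D(t,x,y)&\le\int_D\int_Dp_D(s,x,z)\,p(s,z-w)\,p_D(s,y,w)\,dz\,dw\\
&\le c\,\Phi_s(x)\int_Dp(6s,x-w)\,p_D(s,y,w)\,dw\ \le\ c\,\Phi_s(x)\Phi_s(y)\,p(16s,x-y).
\end{align*}
Now use $\Phi_s\le\sqrt3\,\Phi_t$ and \eqref{e:p}.

\medskip\noindent
(iii) Since $D$ is bounded, (i) and (ii) give $p_D(T,x,y)\asymp\Phi_1(x)\Phi_1(y)$. So the killed semigroup at time $T$ is a Hilbert--Schmidt operator with a positive kernel. It has a positive eigenfunction $\phi$ with eigenvalue $e^{-\lambda_1T}$. The identity $\phi(x)=e^{\lambda_1T}\int_Dp_D(T,x,y)\phi(y)dy$ shows that $\phi\asymp\Phi_1$. For $t>T$,
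$$
p_D(t,x,y)=\int_Dp_D(T,x,z)\,p_D(t-T,z,y)\,dz\asymp\phi(x)\int_D\phi(z)\,p_D(t-T,z,y)\,dz,
$$
and the last integral equals $e^{-\lambda_1(t-T)}\phi(y)$.

\medskip\noindent
(iv) Put $a=\alpha_*$, and number the components so that $\alpha_1=\alpha^*\ge2a$. By the definition of $\alpha_*$, some unit vector $u$ is orthogonal to every $E_j$ with $\alpha_j>a$. In particular $u\perp E_1$, and $h_u(r)\asymp r^{-a}$ for $r\le1$. The radius of the ball only affects constants, so we take $D=B(u,1)$. Let $x=\delta u$ with $\delta$ small. Then $n(x)=u$ and $\Phi_1(x)\asymp\delta^{a/2}$.

Let $Y=\<X,u\>$ and $H=\{y:\<y,u\>>0\}\supset D$. By \eqref{e:half}, $\E_x[\tau_H\wedge s]\le c\delta^{a/2}\sqrt s$. Lemma \ref{l:exit}(i), applied to $Y$, then gives
$$
\P_x(\tau_H>s,\ Y_s>r)\le c\,r^{-a}\delta^{a/2}\sqrt s,\qquad2\delta\le r\le1 .
$$
Suppose that $K\ge1$, $s\le1/2$ and $2\delta\le Ks^{1/a}\le1$. By the Markov property, \eqref{e:half} and integration of the last bound,
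\begin{equation}\label{e:K}
\P_x(\tau_H>1,\ Y_s>Ks^{1/a})\le c\,\E_x\big[(1\wedge Y_s)^{a/2};\ \tau_H>s,\ Y_s>Ks^{1/a}\big]\le c\,K^{-a/2}\delta^{a/2},
\end{equation}
with $c$ independent of $K$, $s$ and $\delta$.

Fix $K$ and an integer $N$, and put $s_i=2^{-i}K^{-a}$ for $1\le i\le N$. Call $i$ low if $Y_{s_i}\le Ks_i^{1/a}$. For small $\delta$, \eqref{e:K} and Markov's inequality show that
$$
\P_x\big(\tau_H>1,\hbox{ fewer than $N/2$ indices are low}\big)\le c\,K^{-a/2}\delta^{a/2}.
$$
Let $\xi\in E_1$ be a unit vector. Points of $D$ satisfy $\<y,\xi\>^2<2\<y,u\>$. So on $\{\tau_D>1\}$, each low index satisfies
\begin{equation}\label{e:low}
|\<X_{s_i},\xi\>|\le\sqrt{2K}\,s_i^{1/(2a)}\le\sqrt{2K}\,s_i^{1/\alpha_1}.
\end{equation}
Condition on $Z^2,\dots,Z^m$. This determines $Y$, $\tau_H$ and the low indices. Given also the path of $Z^1$ up to time $s_i/2$, \eqref{e:low} confines the increment of $\<Z^1,\xi\>$ over $[s_i/2,s_i]$ to an interval of length $2\sqrt{2K}s_i^{1/\alpha_1}$. By scaling, this has probability at most some $\theta=\theta(K)<1$. Since $\P_x(\tau_H>1)\le c\delta^{a/2}$, we conclude that
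$$
\limsup_{\delta\to0}\,\delta^{-a/2}\,\P_x(\tau_D>1)\le c\big(K^{-a/2}+\theta(K)^{N/2}\big).
$$
Let $N\to\infty$ and then $K\to\infty$. This proves the first assertion of (iv). The bound in (i), integrated in $y$, would give $\P_x(\tau_D>1)\ge c\,\Phi_1(x)$. So that bound fails.
\qed

\section{Mean exit time estimates}

We return to a general L\'evy process.

\medskip\noindent
{\bf Proof of Corollary \ref{c:exit}:}
(i) We have $\E_x[\tau_D\wedge\ee_1]=\P_x(\tau_D>\ee_1)$ and $\sup_y\E_y\tau_D\le1/h({\rm diam}(D))$. By the Markov property at $\ee_1$,
$$
\P_x(\tau_D>\ee_1)\le\E_x\tau_D\le\big(1+1/h({\rm diam}(D))\big)\,\P_x(\tau_D>\ee_1).
$$
So the first comparison follows from Theorem \ref{t:gen}(ii). For any real L\'evy process, \eqref{e:F1} gives
\begin{equation}\label{e:lap}
e^{-1}F_q(a)\le\E e^{-I_q/a}\le\sum_{k\ge0}e^{-k}F_q((k+1)a)\le F_q(a)\sum_{k\ge0}(k+1)e^{-k}.
\end{equation}
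Together with \eqref{e:wh}, this proves the second comparison.

\medskip\noindent
(ii) By (i) and \eqref{e:half}, $\E_x\tau_D\asymp\Phi_1(x)$. Under \eqref{e:dinis}, $\inf_uh_u(r)$ is positive for small $r$. It is then positive for all $r$, because $r^2h_u(r)$ is non-decreasing. As $D$ is bounded, $h_{n(x)}(\delta_D(x))$ is bounded below, and (ii) follows.

\medskip\noindent
(iii) Let $q\ge1$ and $a^\alpha\le1/q$. For $a^\alpha\le t\le1/q$, the assumption gives
$$
e^{-qt}\,\E\big[1-e^{-(Y^u_t)^-/a}\big]\ge c_1:=e^{-1}c\,(1-e^{-c}).
$$
By \eqref{e:wh} and \eqref{e:lap}, $F^u_q(a)\le e\,(qa^\alpha)^{c_1}$. For small $r$, take $q=c^{-1}r^{-\beta}\ge h(r)$ and $a=\Lambda r^{1+\eta}$. Then, uniformly in $u$,
$$
F^u_{h(r)}(\omega(r))\le c_2\,r^{c_1((1+\eta)\alpha-\beta)}.
$$
The exponent is positive, so \eqref{e:dini} holds.
\qed

\end{document}
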